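\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\FF}{{\mathbb F}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}
\title[A short proof of the zero-one generation law]
{A short proof of the zero-one generation law for groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an irreducible subvariety of $G^r$, where $G$ is a simply connected simple algebraic group over $\bar\FF_p$. Guralnick, Liebeck, L\"ubeck and Shalev showed that if $X$ contains generating tuples for two of the finite groups $G(q)$, one of them large enough, then a random point of $X(q)$ generates $G(q)$ with probability tending to $1$. We give a short proof which uses neither the classification of finite simple groups, nor the Larsen--Pink theorem, nor any other description of the subgroups of $G$ or $G(q)$. Their place is taken by an argument with an invariant of least degree. The proof treats all Lie types at once, and removes an extra hypothesis previously imposed for the Suzuki and Ree groups.
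\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, put $k=\bar\FF_p$, and fix a simply connected simple algebraic group $G$ over $k$. Consider a family of Frobenius (Steinberg) endomorphisms $F_q$ of $G$ whose fixed point groups $G(q)$ all have the same type, twisted or not. Given a locally closed subvariety $X$ of $G^r$, put $X(q)=X\cap G(q)^r$, and let $P_{G(q)}(X(q))$ be the proportion of tuples $x\in X(q)$ with $\langle x\rangle=G(q)$. The zero-one law of Guralnick, Liebeck, L\"ubeck and Shalev \cite[Theorem 1]{GLLS} says that for irreducible $X$ this proportion tends to $0$ or to $1$, and that two values of $q$ are enough to certify the limit $1$. The purpose of this note is to give a simpler proof.

The difficulty lies in showing that a subgroup is the whole of $G(q)$. Earlier work does this by describing the possible proper subgroups.
\begin{itemize}
\item[(1)] \cite{KL,LSh} The case $X=G^2$ was settled by estimates over maximal subgroups, using the classification of finite simple groups.
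\item[(2)] \cite{GT,LSe} There are finitely many $G$-modules such that a proper closed subgroup irreducible on all of them is a subfield subgroup. The proofs proceed type by type and use the classification. This is the main input to \cite{GLLS}.
\item[(3)] \cite{LP} Larsen and Pink proved, without the classification, that a sufficiently general finite subgroup of a simple algebraic group is a subfield subgroup; see \cite{BD} for an explicit version and \cite{BGGT} for its use with random pairs. This can replace (2), but its proof occupies most of a paper of over fifty pages.
\end{itemize}
We use none of these results. Apart from point counting, our tools are textbook facts about modules for $G$ and $G(q)$.

Throughout, we define $n=n(q)$ by $q=p^n$, except for the Suzuki and Ree groups, where $q=p^{2n+1}$. The integer $M$ in the following statement depends only on the rank of $G$, and is given explicitly in (\ref{defM}).

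\begin{theorem}\label{main}
Let $X$ be an irreducible subvariety of $G^r$, where $r\ge2$, and let $Q$ be the set of $q$ for which $X$ is $F_q$-stable. The following conditions are equivalent:
\begin{itemize}
\item[{\rm(i)}] $P_{G(q)}(X(q))\to1$ as $q\to\infty$ in $Q$;
\item[{\rm(ii)}] there are distinct $q_1,q_2\in Q$ with $q_2>M$, and tuples $x_i\in X(q_i)$, such that $\langle x_i\rangle=G(q_i)$ for $i=1,2$.
\end{itemize}
When they hold, $P_{G(q)}(X(q))=1-O(p^{-n/2})$.
\end{theorem}

\noindent\textbf{Remarks} (1) The set $Q$ is understood to be infinite; for the standard choice of the $F_q$ this holds as soon as $Q\neq\emptyset$. If (ii) fails, then $X(q)$ has no generating tuple for large $q\in Q$, so the limit is $0$. The requirement $q_1\ne q_2$ is implicit in \cite{GLLS}, and is necessary, since $X$ may be a point.

\noindent(2) For the Suzuki and Ree groups, \cite{GLLS} also assumes that $X$ is invariant under conjugation by $G$, and gives a separate argument. Neither is needed here.

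\noindent(3) The constant called $M$ in \cite{GLLS} is defined differently from ours. Our proof works for that constant too, as we point out at the one place where $M$ is used.

\noindent(4) The characteristic is fixed in Theorem \ref{main}. We do not treat the variant \cite[Theorem 2]{GLLS} in which it varies.

\vspace{2mm}
We deduce Theorem \ref{main} from a criterion for generation. Let $\cS_m$ be the finite set of nontrivial irreducible $G$-modules whose highest weight is $p^m$-restricted, that is, has all its coefficients on the fundamental weights less than $p^m$. Write $E^{(a)}$ for the $a$th Frobenius twist of a module $E$. The integer $j$, defined in (\ref{defj}), depends only on $p$ and the root system.

\begin{theorem}\label{crit}
Let $q$ be sufficiently large in terms of $G$, and let $\Gamma$ be a subgroup of $G(q)$ such that
\begin{itemize}
\item[{\rm(a)}] $\Gamma$ is irreducible on every module in $\cS_{5j}$, and
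\item[{\rm(b)}] $E^{(a)}\not\cong E'$ as $\Gamma$-modules, whenever $E,E'\in\cS_{2j}$ and $3j\le a\le n-3j$.
\end{itemize}
Then $\Gamma=G(q)$.
\end{theorem}

The idea can be seen in $\SL_2$. The subgroup $\SL_2(p^a)$ fixes Dickson's binary form $u^{p^a}v-uv^{p^a}$, and this form expresses an isomorphism between the natural module and its $a$th twist. We show that under (a), a nonconstant $\Gamma$-invariant of least degree always yields an isomorphism of this kind. So by (b), $\Gamma$ has no such invariant of degree much below $p^n$. It follows that no nonzero function on $G$ of degree much below $p^n$ vanishes on $\Gamma$, and this forces $\Gamma$ to have bounded index in $G(q)$.

Theorem \ref{crit} is a weak relative of the results in (2) and (3); it is the proof that we believe to be new. The device of multiplying sections into a Steinberg module goes back to the proofs of Kempf's vanishing theorem by Andersen \cite{An} and Haboush \cite{Ha}. The deduction of Theorem \ref{main} keeps the outline of \cite{GLLS}: irreducibility is an open condition, some word has a nonconstant class function, and one counts points. Characteristic polynomials and the adjoint module are used as in \cite[Section 2]{BGG}.

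There are two further sections. Section 2 lists the facts we quote and proves four lemmas. Section 3 contains the proofs of the theorems.

\section{Preliminaries on modules and point counts}

Fix a closed embedding $G\le\SL(V_0)$, defined and split over $\FF_p$, and let $\phi$ raise matrix entries to the $p$th power. Then $F_q=\sigma\phi^n$, where $\sigma$ is an automorphism of the algebraic group $G$, composed in the Suzuki and Ree cases with the exceptional isogeny. The map $\sigma$ may depend on $q$, but it is given by polynomials of bounded degree.

The order of $G(q)$ increases strictly with $q$ and is $O(p^{n\dim G})$. For large $q$ the group $G(q)$ is quasisimple, with centre of bounded order. For every $q$ it has no nontrivial normal $p$-subgroup, since opposite Sylow $p$-subgroups meet trivially. See \cite[Chapters 22 and 24]{MT} for these facts.

\subsection{Modules}

All modules are finite-dimensional over $k$, and $G$-modules are rational. For any group, the twist $W^{(a)}$ of a module $W$ is obtained by raising the entries of the representing matrices to the power $p^a$. As $k$ is perfect, twisting is invertible on modules for an abstract group, and it respects submodules, fixed vectors and tensor products.

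Let $T$ be a maximal torus, $B\supset T$ the Borel subgroup of the negative roots, and $\rho$ the sum of the fundamental weights. For a dominant weight $\lambda$, let $L(\lambda)$ be the irreducible module of highest weight $\lambda$, and let
\[
\nabla(\lambda)=\{f\in k[G] : f(gb)=\lambda(b)^{-1}f(g)\text{ for all }g\in G,\ b\in B\},
\]
with $G$ acting by left translation. Note that $\nabla(\lambda)\nabla(\mu)\subseteq\nabla(\lambda+\mu)$ in the integral domain $k[G]$. We quote four standard results.

\begin{itemize}
\item[(F1)] \cite[I.3.4, II.2, II.5.10] The module $\nabla(\lambda)$ has socle $L(\lambda)$, and its character is given by Weyl's formula. Also $\Hom_G(W,\nabla(\lambda))\cong\Hom_B(W,\lambda)$ for every $G$-module $W$.
\item[(F2)] (Steinberg \cite[II.3.16--17]{Ja}) If $\lambda$ is $p^m$-restricted and $\mu$ is dominant, then $L(\lambda+p^m\mu)\cong L(\lambda)\otimes L(\mu)^{(m)}$. Here $L(\mu)^{(m)}$ is isomorphic to the pullback of $L(\mu)$ by $\phi^m$.
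\item[(F3)] (Andersen, Haboush \cite[II.3.18--19]{Ja}) The module $\St_m=\nabla((p^m-1)\rho)$ is irreducible, and $\nabla((p^m-1)\rho+p^m\mu)\cong\St_m\otimes\nabla(\mu)^{(m)}$ for dominant $\mu$.
\item[(F4)] (Steinberg \cite[Theorem 13.3]{St}) If $\lambda$ is $p^n$-restricted, then $G(q)$ is irreducible on $L(\lambda)$. Every irreducible $G(q)$-module is the restriction of some $L(\lambda)$ with $\lambda$ a $p^{n+1}$-restricted weight.
\end{itemize}

For a weight $\lambda$, put $\|\lambda\|=\max_\alpha|\langle\lambda,\alpha^\vee\rangle|$, where $\alpha$ runs over the roots. Define the \emph{degree} $\deg W$ of a $G$-module to be the largest norm of its weights. Then
\[
\deg L(\lambda)=\deg\nabla(\lambda)=\|\lambda\|,\qquad \deg(W\otimes W')\le\deg W+\deg W',
\]
and passing to duals or subquotients does not increase the degree. A dominant weight of norm less than $p^m$ is $p^m$-restricted.

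Each fundamental weight is a combination of the simple roots with all coefficients positive. Hence there is a least integer $R\ge\|\rho\|$ such that $R\lambda-\rho$ is a nonnegative rational combination of simple roots for every dominant $\lambda\ne0$. A $p^m$-restricted weight has norm less than $Rp^m$. With $N$ the number of positive roots, put
\begin{equation}\label{defj}
h=(p^N)!\,,\qquad j=\min\{i: p^i>4Rh\}.
\end{equation}
Finally, if $G$ has rank $\ell$, put
\begin{equation}\label{defM}
M=\max p^{10j},
\end{equation}
the maximum being over the irreducible root systems of rank $\ell$ and the primes $p\le\ell+2$.

In the next two lemmas $\Gamma$ is any subgroup of $G$, and $W^\Gamma$ denotes the space of $\Gamma$-fixed vectors in $W$.

\begin{lemma}\label{induced}
If $W$ is a $G$-module with $W^\Gamma\ne W^G$, then $\nabla(\lambda)^\Gamma\ne0$ for some dominant $\lambda\ne0$ with $\|\lambda\|\le\deg W$.
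\end{lemma}

\begin{proof}
We may assume that $W$ is generated by a vector $v\in W^\Gamma\setminus W^G$. Then $G$, and hence $T$, acts nontrivially on $W$. So a weight $\lambda$ of $W$ of greatest height is dominant and nonzero. A nonzero linear form on $W$ that kills all the other weight spaces is a $B$-map $W\to\lambda$. By (F1) there is a nonzero $G$-map $W\to\nabla(\lambda)$, and it does not kill the generator $v$.
\end{proof}

\begin{lemma}\label{image}
Let $V,W$ be $G$-modules such that $\Gamma$ is irreducible on $V$ and $(W^{\otimes h})^\Gamma=(W^{\otimes h})^G$. Then the image of every $\Gamma$-map $\psi:V\to W$ is a $G$-submodule.
\end{lemma}

\begin{proof}
By (F2), $V$ is a tensor product of twists $V_i$ of $p$-restricted irreducible modules. By Weyl's formula $d_i=\dim V_i\le p^N$, so $d_i$ divides $h$. Since $G$ acts on $V_i$ with determinant $1$, antisymmetrizing a basis gives a nonzero $G$-fixed vector in $V_i^{\otimes d_i}$. Taking tensor products of these vectors, we obtain a nonzero $t\in(V^{\otimes h})^G$.

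We may assume that $\psi\neq0$, so that $\psi$ is injective. Then $\psi^{\otimes h}(t)\in W^{\otimes h}$ is nonzero and fixed by $\Gamma$, hence by $G$. View it as a $G$-map $(W^*)^{\otimes(h-1)}\to W$. The image of this map is a nonzero $G$-submodule contained in $\psi(V)$, and it equals $\psi(V)$ because $\Gamma$ is irreducible on $\psi(V)$.
\end{proof}

\begin{lemma}\label{eigen}
Let $K\supset k$ be an algebraically closed field, and let $g\in G(K)$ have infinite order. Let $E$ be a nontrivial irreducible $G$-module, $E'\in\cS_{2j}$ and $a\ge3j$. Then $g$ has different characteristic polynomials on $E^{(a)}\otimes K$ and $E'\otimes K$.
\end{lemma}

\begin{proof}
Unipotent elements have finite order, so on passing to a conjugate of the semisimple part we may assume that $g\in T(K)$. The values $\lambda(g)$ of all the weights form an infinite, finitely generated abelian group. Choose a homomorphism $v$ from this group onto $\ZZ$, and put $\eta(\lambda)=v(\lambda(g))$. After conjugating $g$ by the Weyl group, the nonzero linear form $\eta$ is nonnegative on the simple roots. In particular $\eta(\rho)>0$.

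Let $E=L(\lambda)$ and $E'=L(\lambda')$. For every weight $\mu$ of $E'$, the definitions of $R$ and $j$ give
\[
\eta(\mu)\le\eta(\lambda')\le p^{2j}\eta(\rho)\le p^{2j}R\,\eta(\lambda)<\eta(p^a\lambda).
\]
So the eigenvalue $\lambda(g)^{p^a}$ of $g$ on $E^{(a)}\otimes K$ does not occur on $E'\otimes K$.
\end{proof}

\subsection{Point counts}

Regard $G^r$ as a closed subset of an affine space by means of matrix entries. Let $X$ and $Q$ be as in Theorem \ref{main}, and put $s=\dim X$. From now on, implied constants may depend on $G$ and $X$, but not on $q$.

We use the Lang--Weil estimate \cite{LW} in Hrushovski's form \cite{Hr}, which covers the Suzuki and Ree groups as well. It states that if $\sigma:\phi^n(X)\to X$ is a dominant morphism given by polynomials of bounded degree, then for large $n$ the map $\sigma\phi^n$ has $c\,p^{ns}+O(p^{n(s-1/2)})$ fixed points on $X$, where $c\ge1$ is the degree of the extension of function fields defined by $\sigma$. (This is \cite[Theorem 0.3]{SV} applied to the graph of $\sigma$.) Thus
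\begin{equation}\label{LW}
|X(q)|\ge\tfrac12p^{ns}\quad\text{for all large }q\in Q.
\end{equation}
The corresponding upper bound is a well-known use of B\'ezout's inequality; compare \cite{HS}.

\begin{lemma}\label{count}
Let $q\in Q$ be large. A polynomial of degree at most $\delta$ that is not identically zero on $X$ vanishes on a proportion $O(\delta p^{-n})$ of $X(q)$.
\end{lemma}

\begin{proof}
The zero set of the polynomial on the closure of $X$ has dimension at most $s-1$, and the degrees of its components add up to $O(\delta)$. The finite set $G(q)^r$ is cut out in $G^r$ by the coordinate equations of $F_q(x)=x$, which have degree $O(p^n)$. On each component of positive dimension, one of these equations does not hold identically. Intersect the component with the corresponding hypersurface, and repeat. After at most $s-1$ rounds only points remain, and by B\'ezout's inequality there are $O(\delta p^{n(s-1)})$ of them. They include all the zeros in $X(q)$. Now apply (\ref{LW}).
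\end{proof}

\section{Proof of Theorems \ref{main} and \ref{crit}}

\subsection{Proof of Theorem \ref{crit}}

Let $\Gamma\le G(q)$ satisfy (a) and (b), and assume that $n>4j$.

\vspace{2mm}
\noindent\textbf{Step 1.} \emph{We have $W^\Gamma=W^G$ for every $G$-module $W$ of degree at most $p^{n-3j}$.}

Suppose not. By Lemma \ref{induced} there are a dominant weight $\lambda\ne0$ with $\|\lambda\|\le p^{n-3j}$ and a nonzero $f\in\nabla(\lambda)^\Gamma$. Choose $\|\lambda\|$ as small as possible. The same lemma then gives
\begin{equation}\label{min}
W^\Gamma=W^G\quad\text{whenever }\deg W<\|\lambda\|.
\end{equation}
Write $\lambda=\lambda_0+p\lambda_1+\dots+p^a\lambda_a$, with each $\lambda_i$ a $p$-restricted weight and $\lambda_a\ne0$. Then $p^a\le\|\lambda\|$, so $a\le n-3j$. Also $a\ge3j$. For otherwise $(p^{3j}-1)\rho-\lambda$ is dominant, and $f\cdot\nabla((p^{3j}-1)\rho-\lambda)$ is a nonzero $\Gamma$-submodule of $\St_{3j}$. It is proper by Weyl's dimension formula, contrary to (a).

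Now write $\lambda=\lambda'+p^j\mu$, where $\lambda'$ is $p^j$-restricted and $\mu$ is dominant, and put $\nu=(p^j-1)\rho-\lambda'$. By (F3), multiplication by $f$ is a nonzero $\Gamma$-map
\[
\nabla(\nu)\longrightarrow\nabla(\nu+\lambda)\cong\St_j\otimes\nabla(\mu)^{(j)}.
\]
Hence there is a nonzero $\Gamma$-map $A\to\nabla(\mu)^{(j)}$, where $A=\St_j^*\otimes\nabla(\nu)$. As $\deg A<2Rp^j<p^{2j}$, the $G$-composition factors of $A$ are irreducible for $\Gamma$, by (a). Considering an irreducible $\Gamma$-submodule of the image of $A$, we see that one of these factors, say $V$, embeds in $\nabla(\mu)^{(j)}$ as a $\Gamma$-module.

The module $\nabla(\mu)^{\otimes h}$ has degree at most $h\|\lambda\|/p^j<\|\lambda\|$. By (\ref{min}), $\Gamma$ and $G$ have the same fixed vectors in it, and therefore in its $j$th twist. So by Lemma \ref{image}, the image of $V$ is a $G$-submodule of $\nabla(\mu)^{(j)}$. Being irreducible, it is the socle. Thus, as $\Gamma$-modules,
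\[
V\cong L(\mu)^{(j)}\cong L(\lambda_j)^{(j)}\otimes\dots\otimes L(\lambda_a)^{(a)}.
\]

It follows that $(\End L(\lambda_a))^{(a)}$ embeds in $\End V$ as a $\Gamma$-module. The $G$-modules $\End L(\lambda_a)$ and $\End V$ have degree less than $4Rp^j<p^{2j}$. So their composition factors are trivial or lie in $\cS_{2j}$, and are irreducible for $\Gamma$. Since $\End L(\lambda_a)$ has a nonzero weight, it has a nontrivial composition factor $E$. By the Jordan--H\"older theorem, $E^{(a)}$ is isomorphic as a $\Gamma$-module to a composition factor $E'$ of $\End V$, which is nontrivial as $\dim E>1$. This contradicts (b).

\vspace{2mm}
\noindent\textbf{Step 2.} \emph{Put $e=n-4j$. If $W$ is a $G$-module of degree at most $p^e$, then every irreducible $\Gamma$-submodule $S$ of $W$ is a $G$-submodule.}

Take an irreducible submodule of the $G(q)$-module induced from $S$. By Frobenius reciprocity it has $S$ as a $\Gamma$-quotient. So (F4) and (F2) provide a $\Gamma$-map
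\[
L(\mu')\otimes L(\mu'')^{(e)}\longrightarrow W
\]
with image $S$, where $\mu'$ is $p^e$-restricted and $\mu''$ is $p^{4j+1}$-restricted. Rewrite it as a $\Gamma$-map
\[
\psi:L(\mu'')^{(e)}\longrightarrow W'=\Hom_k(L(\mu'),W).
\]
By (a), $\Gamma$ is irreducible on $L(\mu'')^{(e)}$. The degree of $(W')^{\otimes h}$ is at most $h(R+1)p^e<p^{n-3j}$. By Step 1 and Lemma \ref{image}, the image $I$ of $\psi$ is a $G$-submodule of $W'$. Now $S$ is the image of the evaluation map $L(\mu')\otimes I\to W$, which is a $G$-map.

\vspace{2mm}
\noindent\textbf{Step 3.} \emph{We have $\Gamma=G(q)$.}

Let $m=\lfloor p^e/\deg V_0\rfloor$, and let $W\subset k[G]$ consist of the polynomials of degree at most $m$ in the matrix entries. Under right translation $W$ is a $G$-module of degree at most $m\deg V_0\le p^e$. The functions in $W$ that vanish on $\Gamma$ form a $\Gamma$-submodule. If it were nonzero, then by Step 2 it would contain a nonzero $G$-submodule. This is impossible, since a function whose translates all vanish at $1$ is zero.

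So $W$ embeds in the space of functions on $\Gamma$. Let $d=\dim G$. Some $d$ of the matrix entries are algebraically independent on $G$, whence
\[
|\Gamma|\ge\dim W\ge\binom{m+d}{d}\ge\frac{1}{d!}\left(\frac{p^{n-4j}}{\deg V_0}\right)^d.
\]
As $|G(q)|=O(p^{nd})$, the index of $\Gamma$ in $G(q)$ is bounded in terms of $G$, and so is the index of its normal core. For large $q$, the proper normal subgroups of $G(q)$ are central and have bounded order. Hence $\Gamma=G(q)$. \qed

\subsection{Proof of Theorem \ref{main}}

It is clear that (i) implies (ii), so assume (ii). Let $K$ be an algebraic closure of the function field $k(X)$, and let $\xi\in G(K)^r$ be the generic point of $X$.

\vspace{2mm}
\noindent\textbf{Step 1.} \emph{There is a word $w$ in the free group of rank $r$ such that $w(\xi)$ has infinite order.}

Otherwise, for every $w$, the eigenvalues of $w(\xi)$ on $V_0\otimes K$ lie in $k$, so the characteristic polynomial of $w(x)$ on $V_0$ is independent of $x\in X$. The normal subgroup $\{w(x_2):w(x_1)=1\}$ of $G(q_2)$ then consists of unipotent elements, and is therefore trivial. The same holds with the indices exchanged. So $x_1$ and $x_2$ satisfy the same relations and $G(q_1)\cong G(q_2)$, although these groups have different orders.

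\vspace{2mm}
\noindent\textbf{Step 2.} \emph{The set $U$ of those $x\in X$ for which $\langle x\rangle$ satisfies {\rm(a)} is open and non-empty.}

For a $G$-module $V$, let $U_V$ be the set of $x\in X$ such that $\langle x\rangle$ is irreducible on $V$. By Burnside's theorem, $x\in U_V$ if and only if some $(\dim V)^2$ words in $x$ act as linearly independent operators on $V$. So $U_V$ is open, and it is non-empty if and only if $\langle\xi\rangle$ is irreducible on $V\otimes K$. As $X$ is irreducible, it suffices to show that $U_V\ne\emptyset$ for each $V\in\cS_{5j}$.

If $p\le\ell+2$, then $q_2>M\ge p^{10j}$. So $n(q_2)\ge5j$, and $x_2\in U_V$ by (F4).

Suppose that $p>\ell+2$. Let $H$ be the Zariski closure of $\langle\xi\rangle$ in $G(K)$, which is infinite by Step 1. For these primes the adjoint module $\Lie G$ is irreducible \cite{Ho}, and its highest weight is $p$-restricted. So $x_2\in U_{\Lie G}$ by (F4), and $H$ is irreducible on $\Lie G\otimes K$. But $H$ preserves the nonzero subspace $\Lie H$. Hence $H=G(K)$, and $U_V\neq\emptyset$ for every irreducible $V$.

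(This step is the only use of $M$. The constant of \cite[Remark 2.3]{GLLS} is defined so that, when $q_2$ exceeds it, $G(q_2)$ is irreducible on a collection of modules on all of which no infinite proper closed subgroup is irreducible. With that constant, $H$ is irreducible on the collection, so $H=G(K)$ for every $p$, and we conclude in the same way.)

\vspace{2mm}
\noindent\textbf{Step 3.} \emph{The proportion of tuples in $X(q)$ that fail to generate $G(q)$ is $O(p^{-n/2})$.}

Let $q\in Q$ be large. By Step 2, some fixed polynomial vanishes on $X\setminus U$ but not on all of $X$. By Lemma \ref{count}, the proportion of $X(q)$ lying outside $U$ is $O(p^{-n})$.

Now let $x\in X(q)\cap U$, and suppose that $\Gamma=\langle x\rangle$ is not $G(q)$. By Theorem \ref{crit}, there is an isomorphism of $\Gamma$-modules $E^{(a)}\cong E'$ with $E,E'\in\cS_{2j}$ and $3j\le a\le n-3j$. Let $E''$ be the pullback of $E'$ by $\sigma$. It lies in $\cS_{2j+1}$, because $\sigma$ permutes the coefficients of a highest weight and multiplies each by $1$ or $p$. Since $\sigma\phi^n$ is the identity on $\Gamma$, we have $E'\cong(E'')^{(n)}$ as $\Gamma$-modules, and hence $(E'')^{(n-a)}\cong E$. Taking $b=\min(a,n-a)$, we obtain in either case an isomorphism of $\Gamma$-modules
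\begin{equation}\label{iso}
D^{(b)}\cong D',\qquad D\in\cS_{2j+1},\quad D'\in\cS_{2j},\quad 3j\le b\le n/2.
\end{equation}

Fix such $D,D'$ and $b$, and let $w$ be the word found in Step 1. If (\ref{iso}) holds for $\langle x\rangle$, then the characteristic polynomials of $w(x)$ on $D^{(b)}$ and $D'$ agree. By Lemma \ref{eigen}, those of $w(\xi)$ do not. Choose a coefficient at which the latter differ, and let $f(x)$ and $f'(x)$ be that coefficient for $w(x)$ on $D$ and $D'$ respectively. Then $f^{p^b}-f'$ is a polynomial of degree $O(p^b)$ which is not identically zero on $X$, and which vanishes at every $x$ for which (\ref{iso}) holds. By Lemma \ref{count}, such $x$ form a proportion $O(p^{b-n})$ of $X(q)$.

Summing over the boundedly many pairs $D,D'$ and over $b\le n/2$, we get
\[
1-P_{G(q)}(X(q))=O\Big(p^{-n}+\sum_{b\le n/2}p^{b-n}\Big)=O(p^{-n/2}).
\]
This proves (i), with the stated error term. \qed

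\end{document}
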